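\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb R}
\newcommand{\PV}{\mathrm{PV}\!}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Generalized Beltrami fields of arbitrary helicity]{Generalized Beltrami fields of arbitrary helicity outside a ball and a counterexample to the Zhang--Flyer--Low conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
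The energy of a finite-energy generalized Beltrami field (or nonlinear force-free field) in the exterior of a ball is bounded in terms of its normal component on the boundary. In 2006, Zhang, Flyer and Low conjectured that the same is true of its helicity, and proposed this bound as the reason why the solar corona must erupt as it accumulates twist.

We show that the conjecture is false. For the dipolar boundary flux, and for every other nonzero axisymmetric flux that is odd across the equator, every real number is the helicity of a smooth generalized Beltrami field with compactly supported factor. Its energy can be taken arbitrarily close to that of the potential field. What a large helicity does force is that the currents extend very far. If they lie in a ball of radius $R$, the helicity is $O((\log R)^{1/2})$, with no symmetry assumptions, and our examples reach $(\log R)^\gamma$ for any $\gamma<1/4$.

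The proof uses an explicit planar equilibrium that closes off magnetic flux along a current sheet at a cost which is quadratic in this flux. The sheet is then replaced by many thin force-free rings, whose thicknesses are determined by a fixed point argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{generalized Beltrami field} is a solution of
\begin{equation}\label{beltrami}
\curl u=fu\,,\qquad \divop u=0\,,
\end{equation}
where the factor $f$ is a function. Such a field is a stationary solution of the Euler equations with pressure $-|u|^2/2$. It is also a magnetic field whose Lorentz force vanishes, and under the name of \emph{nonlinear force-free field} it is the standard model of the solar corona~\cite{WS}.

When $f$ is constant, the solutions on $\RR^3$ can have vortex tubes of any knot and link type~\cite{EP15}. Nonconstant factors are much harder to handle, as most of them admit no solutions even locally~\cite{EP16}. Moreover, there are no nontrivial solutions of finite energy on the whole space~\cite{Na,CC}, so it is natural to work in an exterior domain. There, Kaiser, Neudert and von Wahl~\cite{KNW} constructed solutions by perturbing harmonic fields. Enciso, Poyato and Soler~\cite{EPS} perturbed fields with a nonzero constant factor, and obtained ``almost global'' solutions, of infinite energy, with knotted and linked vortex tubes. These results raise a question that perturbation of a fixed field cannot answer: how much linking can a solution of finite energy sustain, once its flux through the boundary is prescribed?

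To make the question precise, let $\Omega:=\{|x|>1\}$, let $\eta$ be the radial unit vector on $S:=\partial\Omega$, and prescribe $u\cdot\eta=g$, where $g$ has zero mean. Let $u_p$ be the decaying curl-free, divergence-free field with this normal component, which is called the potential field. The energy of $u$ and its relative helicity~\cite{BF,FA}, which measures the average linking of its lines, are
\begin{equation}\label{EH}
E(u):=\frac12\int_\Omega|u|^2\,dx\,,\qquad H(u):=\int_\Omega(\mathbf A+\mathbf A_p)\cdot(u-u_p)\,dx\,,
\end{equation}
where $\mathbf A$ and $\mathbf A_p$ are decaying vector potentials of $u$ and $u_p$. The virial theorem shows that every solution of~\eqref{beltrami} with finite energy satisfies $E(u)\le\frac12\|g\|^2_{L^2(S)}$; see~\cite{Aly84}. In a bounded shell the energy controls the helicity (see~\cite{YH}), but in $\Omega$ this fails for general divergence-free fields, by scaling. Zhang, Flyer and Low~\cite{ZFL06} conjectured that the equation restores this control.

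\medskip
\noindent\textbf{Conjecture} (Zhang--Flyer--Low). \emph{The helicity of the finite-energy force-free fields in $\Omega$ with a given boundary flux $g$ is bounded by a constant that depends only on $g$.}
\medskip

Since helicity is nearly conserved even under reconnection, the conjecture would mean that a corona which has accumulated too much of it has no equilibrium to relax to. This is the mechanism for coronal mass ejections put forward in~\cite{ZFL06}. That paper proves a bound for axisymmetric fields with dipolar flux whose toroidal component is a fixed power of the flux function, with a constant that grows with the exponent. It also gives numerical evidence based on the solutions of~\cite{FFTL}, some of which contain flux ropes detached from $S$. Other boundary fluxes were considered in~\cite{ZF}. In~\cite{ZFL12}, a study of self-similar fields (see also~\cite{LB,Abe}) led to the suggestion that half the square of the poloidal flux bounds the helicity of all bipolar axisymmetric equilibria. To our knowledge, neither a general bound nor a counterexample was known.

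The purpose of this paper is to disprove the conjecture and to find what replaces it. We prove two results. The main one (Theorem~\ref{T.main}) applies to any smooth nonzero $g$ that is axisymmetric and odd across the equator, and in particular to the dipolar flux of~\cite{ZFL06}. It asserts that \emph{every real number is the helicity of a smooth finite-energy solution of~\eqref{beltrami} with $u\cdot\eta=g$}. The factor has compact support, and both $E(u)-E(u_p)$ and $\sup_S|u-u_p|$ can be made as small as desired. The second result (Theorem~\ref{T.upper}) is an elementary upper bound that holds without any symmetry. If $H_g(R)$ denotes the supremum of $|H(u)|$ over the solutions whose current $\curl u$ vanishes for $|x|>R$, the two theorems give, for the above fluxes,
\begin{equation}\label{twosided}
(\log R)^{\gamma}\le H_g(R)\le \|g\|_{L^2(S)}^2\Big(\frac12+\log R\Big)^{1/2}
\end{equation}
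for any $\gamma<1/4$ and all large $R$.

Let us describe the ideas behind the construction. By an identity of Aly~\cite{Aly88}, the component $u_t$ of the field that is tangent to the spheres $|x|=r$ satisfies $\int_\Omega|x|\,|u_t|^2\,dx\le E(u)$. This integral and the helicity are both invariant under the dilations that preserve flux. We therefore spread the field over $N$ shells $e^j<|x|<e^{j+1}$, in each of which the integral may be of order $1/N$, and try to produce much more than $1/N$ of helicity per shell. In these shells the field will be close to a split monopole, which is radial and reverses its sign across a current sheet on the equatorial plane.

We add twist along closed poloidal lines, so we need to close a comparatively large amount of flux in each shell. To do so, we cut a gap of relative size $\lambda$ in the sheet and place two line currents inside. There is an exact planar equilibrium of this kind, which we call a \emph{clasp}. Two consecutive clasps enclose a long cell of closed lines with flux of order $\lambda$, while they contribute only about $\lambda^2$ to Aly's integral. A toroidal field of relative size $\tau$ in the cell contributes $\lambda\tau^2$ to the integral and $\lambda\tau$ to the helicity. Taking $\tau^2\approx\lambda\approx N^{-1/2}$, the total helicity is about $N^{1/4}$.

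It remains to turn this singular picture into a smooth exact solution. Instead of resolving the sheet, we replace it by a large number of thin force-free rings. A ring of thickness $a$ pushes itself outwards with a force proportional to $\log(1/a)$, and we are free to choose $a$ for each ring. Hence the equilibrium equations become \emph{inequalities}: it suffices that the rest of the field pulls each ring inwards strongly enough. These inequalities can be checked with rather rough estimates.

Several ingredients are classical. The description of planar current sheets by holomorphic functions is that of Syrovatskii~\cite{Sy}, and equilibria that combine sheets with line currents or point vortices appear in~\cite{FI,ON}. The logarithmic hoop force is Kelvin's law for vortex rings. Its use for current rings goes back to Shafranov~\cite{Sh} (see~\cite{TD} for the corona), and the perturbative construction of thin cores goes back to Fraenkel~\cite{Fr}. What we add is the use of clasps to store helicity, and of the thicknesses of the rings as the unknowns that balance a whole sheet.

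In Section~\ref{S.upper} we prove the upper bound in~\eqref{twosided}. Section~\ref{S.approx} introduces the clasp and the approximate solution, and Section~\ref{S.fixed} produces an exact solution from it. The main theorem is stated and proved in Section~\ref{S.main}. The estimates for potentials that are used along the way are proved in Section~\ref{S.pot}, and Appendix~\ref{A.hel} derives the formula for the helicity that we employ.

\subsubsection*{Notation}
We write $r=|x|=e^s$, and denote by $\theta\in[-\frac\pi2,\frac\pi2]$ the \emph{latitude} and by $\phi$ the longitude. Points of a meridional half-plane are written $\zeta=s+i\theta$, so the equatorial plane corresponds to real $\zeta$. For $g\in C^\infty(S)$ of zero mean, $\mathcal B_g(R)$ is the set of solutions $u\in C^\infty(\overline\Omega,\RR^3)$ of~\eqref{beltrami} with finite energy, $u\cdot\eta=g$, and $\curl u=0$ for $|x|>R$. These fields are $O(|x|^{-3})$ at infinity. The Hilbert transform of a measure on the line is
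\[
\cH\nu(x):=\frac1\pi\,\PV\int\frac{d\nu(x')}{x-x'}\,.
\]
In a principal value, an atom located at the point of evaluation is always omitted. The letters $c,C$ denote positive constants that do not depend on the large integer $N$ introduced in Section~\ref{S.approx}, and $o(\cdot)$ refers to the limit $N\to\infty$, uniformly in all the other variables that depend on $N$.

\section{Virial identities and an upper bound for the helicity}\label{S.upper}

In this section we show that the helicity can only grow very slowly with the size of the region occupied by the currents. No symmetry is assumed. The two identities in the proof are known, see~\cite{Aly88} and~\cite[Eqs.~(3) and~(25)]{ZFL06}.

\begin{theo}\label{T.upper}
Every $u\in\mathcal B_g(R)$ satisfies
\begin{equation}\label{virial}
E(u)=\frac12\int_S\big(g^2-|u_t|^2\big)\,dS
\end{equation}
and
\[
|H(u)|\le E(u)\,(2+4\log R)^{1/2}\le\|g\|^2_{L^2(S)}\Big(\frac12+\log R\Big)^{1/2}.
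\]
\end{theo}

\begin{proof}
Let $n(r)$ and $t(r)$ be the integrals of $u_r^2$ and $|u_t|^2$ over the sphere of radius $r$. The tensor $u\otimes u-\frac12|u|^2\mathrm{Id}$ is divergence-free. Contracting it with $x$ and with $|x|x$, the divergence theorem gives
\[
\big(r(n-t)\big)'=-(n+t)\,,\qquad \big(r^2(n-t)\big)'=-2rt\,.
\]
The first identity shows that $r(n-t)=\int_{|x|>r}|u|^2\,dx\ge0$, which for $r=1$ is~\eqref{virial}. The second one then yields $r^2(n-t)\le2E(u)$ and $\int_1^\infty rt\,dr\le E(u)$. Hence
\[
\int_1^Rrn\,dr\le E(u)(1+2\log R)\,.
\]
By Proposition~\ref{P.hel} we have $|H(u)|\le\sqrt2\int_1^Rr\sqrt{nt}\,dr$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{Axisymmetric fields with currents on the equatorial plane}\label{S.approx}

Here we build the singular configuration on which the solution is modeled, and state the two estimates that it satisfies. From now on $g$ is smooth, nonzero, axisymmetric and odd in $x_3$.

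\subsection{The Grad--Shafranov equation and its Green function}
For axisymmetric functions $\psi$ and $I$, the field $u=\nabla\psi\times\nabla\phi+I\nabla\phi$ is divergence-free and
\[
\curl u=\nabla I\times\nabla\phi-e^{-2s}(L\psi)\nabla\phi\,,\qquad L:=\partial_s^2-\partial_s+\partial_\theta^2+\tan\theta\,\partial_\theta\,.
\]
Thus $u$ solves~\eqref{beltrami}, with $f=I'(\psi)$, if $I$ is \emph{locally} a smooth function of $\psi$ and
\begin{equation}\label{GS}
-L\psi=e^{2s}I(\psi)I'(\psi)\,.
\end{equation}
When $\psi$ vanishes on the axis, the normal component of $u$ is determined by $\psi|_{s=0}$, and by Proposition~\ref{P.hel}
\begin{equation}\label{Haxi}
H(u)=4\pi\iint\psi I\,\frac{e^s}{\cos\theta}\,ds\,d\theta\,.
\end{equation}

The fundamental solution of $-L$ with respect to $ds\,d\theta$ is the flux function of a circular current,
\[
G(\zeta,\zeta')=\frac{e^{(s-s')/2}}{2\pi}\Big(\frac{\cos\theta}{\cos\theta'}\Big)^{1/2}
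Q\bigg(\frac{|2\sinh\frac{\zeta-\zeta'}2|^2}{\cos\theta\cos\theta'}\bigg)\,,\qquad
Q(\sigma):=\int_0^\pi\frac{\cos t\,dt}{\sqrt{\sigma+2-2\cos t}}\,.
\]
The Dirichlet Green function of $\{s>0\}$ is obtained by reflection, and is positive:
\[
G_\Omega(\zeta,\zeta')=G(\zeta,\zeta')-e^{-s'}G(\zeta,-s'+i\theta')\,.
\]
The function $Q(\sigma)$ is the Legendre function $Q_{1/2}(1+\sigma/2)$. It equals $-\frac12Q_1(\sigma)\log\sigma+Q_2(\sigma)$, with $Q_1,Q_2$ smooth on $[0,\infty)$ and $Q_1(0)=1$. For large $\sigma$ it equals $\sigma^{-3/2}Q_3(1/\sigma)$, with $Q_3$ analytic and $Q_3(0)=\pi/2$. Consequently, for $|\theta|,|\theta'|\le1$ and derivatives in all the variables,
\begin{align}
&|\nabla^kG|\le C_ke^{-|s-s'|}&&\text{if }|s-s'|\ge\tfrac14\,,\label{Gfar}\\
&G=-\tfrac1{2\pi}G_0\log|\zeta-\zeta'|+G_1&&\text{if }|s-s'|\le2\,,\label{Gnear}\\
&|\nabla^k(G_\Omega-G)|\le C_ke^{-s-2s'}&&\text{if }s\ge0,\ s'\ge1\,.\label{Gimage}
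\end{align}
Here $G_0,G_1$ are smooth with bounded derivatives, $G_0=1$ on the diagonal, and
\begin{equation}\label{G0}
G_0=1+\tfrac12(s-s')+O\big((s-s')^2+\theta^2+\theta'^2\big)\,.
\end{equation}
The linear term in~\eqref{G0} is responsible for the hoop force.

We write $\cG J:=\iint G_\Omega(\cdot,\zeta')J(\zeta')\,ds'd\theta'$. For a measure $\mu$ on the real axis, we set
\[
U\mu(\zeta):=2\int G_\Omega(\zeta,s')\,d\mu(s')\,,\qquad \cD\mu(s):=2\,\PV\int\partial_sG_\Omega(s,s')\,d\mu(s')\,.
\]
With this normalization the Lebesgue measure generates the split monopole:
\begin{equation}\label{monopole}
2\int_{\RR}G(\zeta,s')\,ds'=1-|\sin\theta|\,.
\end{equation}
Indeed, both sides depend only on $\theta$, vanish at the poles and solve $-L\psi=2\delta_{\theta=0}$.

The flux function of $u_p$ is a series $\psi_p=\sum_{l\text{ odd}}c_le^{-ls}\cos^2\theta\,P_l'(\sin\theta)$, where $P_l$ are the Legendre polynomials, and it is even in $\theta$. Since $P_l'(0)\neq0$ for odd $l$, the first nonzero term dominates near the equator for large $s$. The change $u\mapsto-u$ preserves $f$, $E$ and $H$. So, replacing $g$ by $-g$ if necessary, we can fix an integer $s_0\ge2$ and $\theta_0>0$ such that
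\begin{equation}\label{psip}
\psi_p>0\quad\text{and}\quad\partial_s\psi_p<0\qquad\text{for }s\ge s_0-1,\ |\theta|\le\theta_0\,.
\end{equation}

\subsection{The clasp}
In this subsection $z=x+iy$ is a complex variable. On the upper half-plane, consider
\begin{equation}\label{W}
W(z):=\frac{z\sqrt{z^2-6}}{z^2-2}\,,\qquad\text{so that}\qquad W^2=1-\frac1{(z-\sqrt2)^2}-\frac1{(z+\sqrt2)^2}\,,
\end{equation}
with the branch for which $W\to1$ at infinity. On the real axis, $W$ is positive for $|x|>\sqrt6$ and purely imaginary for $|x|<\sqrt6$. We define the even measures
\[
\mu_*:=W(x)\mathbf 1_{\{|x|>\sqrt6\}}\,dx+\pi\delta_{\sqrt2}+\pi\delta_{-\sqrt2}\,,\qquad \nu:=\mu_*-dx\,,
\]
and the function, even in $x$ and in $y$,
\[
\Phi(z):=|y|+\frac1\pi\int\log|z-x'|\,d\nu(x')\,.
\]

\begin{lem}\label{L.clasp}
The following assertions hold.
\begin{enumerate}
\item $\nu$ has zero total mass. For $|x|\ge3$ its density is $O(x^{-2})$, with derivative $O(|x|^{-3})$.
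\item $\cH\nu=0$ on $\supp\mu_*$, including at the two atoms.
\item $\Phi(x)=0$ for real $|x|\ge\sqrt6$, and $|\Phi(z)-|y||\le C|y|/|z|^2$ for $|z|\ge3$.
\item $\Phi(iy)\ge\kappa:=\sqrt6-\log(5+2\sqrt6)>0$ for all real $y$.
\end{enumerate}
\end{lem}

\begin{proof}
The residue of $W$ at $\pm\sqrt2$ is $i$. Therefore
\begin{equation}\label{cauchy}
W(z)=1+\frac i\pi\int\frac{d\nu(x')}{z-x'}\,,
\end{equation}
since the difference of the two sides is bounded and holomorphic, has zero real part on $\RR$, and vanishes at infinity. For $|z|>\sqrt6$, the function $W-1$ is a series in $z^{-2}$ with real coefficients and no constant term. This gives (1), the mass being read off from~\eqref{cauchy} as $z\to i\infty$.

For $|x|\ge\sqrt6$ we have $\cH\nu=\operatorname{Im}W=0$. At an atom, $\cH\nu$ is the imaginary part of the constant term in the Laurent expansion of $W$. This term is zero because, by~\eqref{W}, $W^2$ has no residues. This proves (2).

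By~\eqref{cauchy}, for $y>0$ the function $\Phi$ is the imaginary part of a primitive of $W$, and by (1) we have $\Phi(iy)-y\to0$ as $y\to\infty$. Thus, for $|z|>\sqrt6$, $\Phi-y$ is the imaginary part of a real series in $z^{-1},z^{-3},\dots$, and (3) follows. Finally, $\partial_y\Phi(iy)=W(iy)>0$ for $y>0$, and the substitution $t=\sqrt{6-x^2}$ gives
\[
\Phi(0)=-\PV\int_0^{\sqrt6}\operatorname{Im}W\,dx=\PV\int_0^{\sqrt6}\frac{t^2\,dt}{t^2-4}=\sqrt6-\log\frac{\sqrt6+2}{\sqrt6-2}=\kappa\,.
\]
This number is positive, as $\log(5+2\sqrt6)<\log10<2.4<\sqrt6$.
\end{proof}

Item (2) says that the clasp is in equilibrium. Item (4) says that the field lines $\{\Phi=c\}$ with $0<c<\kappa$, which run parallel to the sheet far away, turn back instead of crossing the clasp. The function $\Phi$ tends to $-\infty$ at the atoms and is Lipschitz away from them. Hence the set $\{\kappa/5\le\Phi\le4\kappa/5\}$ lies in a strip $|y|\le C$, at a positive distance from $\supp\mu_*$ and from the imaginary axis.

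We also need a correction of the current that pulls the clasp inwards. Fix an even smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-\frac18,\frac18]$ and supported in $(-\frac14,\frac14)$.

\begin{lem}\label{L.omega}
There is a smooth function $\omega$ that vanishes on $[-3,3]$ and satisfies
\[
\cH\omega(x)\ge\frac1{2(1+|x|)}\,,\qquad |\omega(x)|+(1+|x|)|\omega'(x)|\le C\,\frac{\log(2+|x|)}{1+|x|}\,.
\]
\end{lem}

\begin{proof}
The boundary values of $-z^{-1}\log(1-iz)$ show that $\omega_0(x):=-\log(1+x^2)/(2x)$ has $\cH\omega_0=x^{-1}\arctan x\ge(1+|x|)^{-1}$. Take $\omega(x):=(1-\chi(x/24))\,\omega_0(x/b)$ with $b\ge1$. The part of $\omega_0(x/b)$ that has been removed is supported in $[-6,6]$ and is $O(1/b)$ in $C^1$, so its Hilbert transform is at most $Cb^{-1}(1+|x|)^{-1}$. It suffices to fix $b$ large.
\end{proof}

\subsection{The approximate solution}
Fix $\delta\in(0,\frac15)$. For a large integer $N$ we define $\lambda,\varepsilon,\tau_0,\ell$ by
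\begin{equation}\label{param}
\frac1N=\lambda^{2-2\delta}\,,\qquad\varepsilon=\lambda^{1-\delta}\,,\qquad\tau_0^2=\lambda^{1+\delta}\,,\qquad\ell=\log\frac1\lambda\,.
\end{equation}
Thus $\lambda\ell=o(\varepsilon)$, $\varepsilon\lambda\ell^3=o(1/N)$ and $1/N=o(\lambda)$. The clasps will sit at $s=N,\dots,2N$, and the inward pull will be measured by the weight
\[
w(s):=\frac1N+\frac{\varepsilon\lambda}{\lambda+d(s)}\,,\qquad d(s):=\dist\big(s,\{N,N+1,\dots,2N\}\big)\,.
\]

Let $A\ge0$ be a smooth function supported in $[s_0,3N+1]$, with $|A'|\le C$. We require that it increases from $0$ to $1$ on $[s_0,s_0+1]$, that it is nonincreasing afterwards, and that
\[
A=A_j:=1-\frac{j-s_0-1}{6N}\quad\text{on }\big[j-\tfrac14,j+\tfrac14\big]\,,\qquad j=s_0+1,\dots,3N\,.
\]
Notice that $\frac12\le A_j\le1$. Fix also a nonzero smooth function $A_*\ge0$ supported in $[s_0,s_0+1]$. Writing $\nu_\lambda(\cdot):=\lambda\nu(\cdot/\lambda)$ and $\omega_\lambda(s):=\omega(s/\lambda)$, we define
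\begin{equation}\label{mu}
\mu:=(KA_*+A)\,ds+\sum_{j=N}^{2N}A_j\,\big[\chi\,\nu_\lambda+\varepsilon\chi\,\omega_\lambda\,ds\big](\,\cdot-j)\,,
\end{equation}
where $K>0$ is a constant to be chosen. For large $N$ this measure is nonnegative, because $W\ge c$ on $\supp\omega$. It consists of atoms of mass $\pi\lambda A_j$ at $j\pm\sqrt2\lambda$ and of a density $\rho$ that vanishes on the gaps $|s-j|<\sqrt6\lambda$ and satisfies
\begin{equation}\label{rho}
0\le\rho\le C\,,\qquad |\rho(s)-\rho(s')|\le C\lambda^{-1/2}|s-s'|^{1/2}\,.
\end{equation}

Next, set $\Phi_\lambda(\zeta):=\Phi\big((\dist(s,\mathbb Z)+i\theta)/\lambda\big)$ and define the \emph{cells}
\[
\cC_j:=\big\{j\le s\le j+1,\ |\theta|\le1,\ \kappa/5\le\Phi_\lambda\le4\kappa/5\big\}\,,\qquad\cC:=\bigcup_{j=N}^{2N-1}\cC_j\,.
\]
By the comments after Lemma~\ref{L.clasp}, the cells are disjoint compact subsets of $\{|\theta|\le C\lambda\}$ at distance at least $c\lambda$ from $\supp\mu$, and $\Phi_\lambda\in\{\kappa/5,4\kappa/5\}$ on their boundaries. The model for the flux function on the cells is
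\[
\Psi:=A_j(1-\lambda\Phi_\lambda)\quad\text{on }\cC_j\,.
\]

\begin{pro}\label{P.sheet}
One can fix $K$ and $\Lambda_0>0$, depending only on $g$, so that for each $\Lambda\ge\Lambda_0$ and all large $N$,
\begin{align}
\Lambda\partial_s\psi_p+\cD\mu&\le-cw&&\text{on }\supp\mu\,,\label{pull}\\
|\Lambda\psi_p+U\mu-\Psi|&\le C_0/N&&\text{on }\cC\,,\label{model}
\end{align}
with $c,C_0>0$ independent of $N$.
\end{pro}

The proof is given in Section~\ref{S.pot}. We fix $K$ in this way. We will construct a field with boundary flux $\Lambda g$, for a fixed $\Lambda\ge\Lambda_0$, and divide it by $\Lambda$ at the end.

\subsection{Twisting the cells}
Fix a nonzero smooth function $q\ge0$ supported in $[2\kappa/5,3\kappa/5]$. The toroidal field on $\cC_j$ will be
\begin{equation}\label{Icell}
I=\tau e^{-j}\,q\Big(\frac{A_j-\psi}{A_j\lambda}\Big)\,,\qquad 0\le\tau\le\tau_0\,.
\end{equation}
If $\psi=\Psi+v$ on $\cC$, the right hand side of~\eqref{GS} is then
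\begin{equation}\label{J}
J[v,\tau]:=-\frac{\tau^2e^{2(s-j)}}{A_j\lambda}\,(qq')\Big(\Phi_\lambda-\frac v{A_j\lambda}\Big)\quad\text{on }\cC_j\,.
\end{equation}
We set $J[v,\tau]:=0$ outside $\cC$. The next result, also proved in Section~\ref{S.pot}, shows that this current does not spoil Proposition~\ref{P.sheet}.

\begin{pro}\label{P.twist}
If $v\in C(\cC)$, $|v|\le(C_0+1)/N$ and $0\le\tau\le\tau_0$, then
\[
\cG J[v,\tau]=o(1/N)\quad\text{on }\cC\,,\qquad\partial_s\cG J[v,\tau]=o(w)\quad\text{on }\supp\mu\,.
\]
\end{pro}

\section{A fixed point scheme for thin current rings}\label{S.fixed}

We now pass from $\mu$ to a smooth solution. First we replace $\mu$ by finitely many circular currents. Then we give each of them a smooth core, whose thickness is one of the unknowns.

\subsection{Discretization of the sheet}
Let $\xi:=\lambda^6$. We keep the atoms of $\mu$, and replace $\rho\,ds$ by atoms of mass $\xi\rho(s)$ at those points $s\in\xi\mathbb Z$ where $\rho(s)\ge\xi$. We write the resulting measure as
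\[
\widetilde\mu=\frac12\sum_im_i\delta_{s_i}\,.
\]
The points $s_i$ lie in $\supp\mu$ and are at least $\xi$ apart, and $\widetilde\mu$ has mass at most $C$ on each unit interval. The old atoms have $m_i\le C\lambda$ and $w(s_i)\ge c\varepsilon$, while the new ones have $m_i\le C\xi$ and $w(s_i)\ge1/N$. In both cases,
\begin{equation}\label{masses}
\xi^2\le m_i\le C\lambda^\delta w(s_i)\,.
\end{equation}

\begin{lem}\label{L.discrete}
We have $\cD\widetilde\mu(s_i)=\cD\mu(s_i)+o(1/N)$ for all $i$, and $U\widetilde\mu=U\mu+o(1/N)$ on $\cC$.
\end{lem}

\begin{proof}
The grid points that were discarded contribute $O(\xi\ell)$, so we may put them back. Let $s_i$ be a grid point. We have to compare the integral of $\rho(s')\partial_sG_\Omega(s_i,s')$ with its Riemann sum. Add to this integrand the function $\rho(s_i)\chi(s_i-s')/(2\pi(s_i-s'))$, whose principal value and Riemann sum both vanish by oddness. By~\eqref{Gnear} and~\eqref{rho}, the new integrand is bounded by $C\lambda^{-1/2}|s'-s_i|^{-1/2}$ near $s_i$. Its oscillation on a grid interval centered at distance $t\in[\xi,1]$ from $s_i$ is at most $C\lambda^{-1/2}\xi^{1/2}/t$, and for $t\ge1$ it is at most $C\lambda^{-1/2}\xi^{1/2}e^{-t}$. The error is therefore
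\[
O(\lambda^{-1/2}\xi^{1/2}\ell)=O(\lambda^{5/2}\ell)=o(1/N)\,.
\]
The old atoms and the points of $\cC$ are at distance at least $c\lambda$ from $\supp\rho$, so there the same estimate holds with no modification of the integrand.
\end{proof}

\subsection{The core of a ring}
Let $\iota\in C^\infty(\RR)$ vanish on $(-\infty,0]$ and have $\iota'>0$ on $(0,\infty)$, and put $F:=\iota\iota'$. Let $V$ be the radial solution of $-\Delta V=F(V)$ in the plane with $V(0)=1$, and write $Z=X+iY$ for the variable. The quantity $-|Z|V'$ is positive and nondecreasing for $Z\neq0$, so $V$ decreases and vanishes at a finite radius. Replacing $V$ by $c_1V(c_2\,\cdot)$ and $\iota$ by $c_1c_2\,\iota(\cdot/c_1)$, we can assume that
\[
V=-\frac1{2\pi}\log|Z|\quad\text{for }|Z|\ge1\,.
\]
Then $\int F(V)=1$ and $V=\cN F(V)$, where $\cN$ is the convolution with $-\frac1{2\pi}\log|Z|$.

Let $\mathcal X$ be the space of continuous functions on $\{|Z|\le2\}$ that are even in $Y$, with the supremum norm. We extend them by zero when applying $\cN$. The next lemma says that the core equation can be solved up to a uniform field $\beta X$.

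\begin{lem}\label{L.core}
For $(a,\Theta)$ near the origin of $\RR\times\mathcal X$ there is $(\sigma,\alpha,\beta)\in\mathcal X\times\RR^2$, depending continuously on $(a,\Theta)$, such that $\|\sigma\|+|\alpha|+|\beta|\le C(|a|+\|\Theta\|)$ and
\begin{equation}\label{coreeq}
F(V)+\sigma=e^{2aX}F(\widetilde V)\,,\qquad\widetilde V:=V+\cN\sigma+\alpha+\beta X+\Theta\,.
\end{equation}
\end{lem}

\begin{proof}
The equation is smooth in all the variables and holds when they vanish. Its linearization in the unknowns is the Fredholm operator
\[
(\sigma,\alpha,\beta)\mapsto\sigma-F'(V)(\cN\sigma+\alpha+\beta X)\,.
\]
By the implicit function theorem, applied on a complement of the kernel, it suffices to show that this operator is onto. An even measure $\varphi$ that annihilates its range satisfies
\[
\varphi=\cN(F'(V)\varphi)\,,\qquad\int F'(V)\varphi=\int XF'(V)\varphi=0\,.
\]
The first identity extends $\varphi$ to a smooth solution of $\Delta\varphi+F'(V)\varphi=0$ on the plane. Let $\varphi_n(|Z|)$ be its Fourier cosine coefficients in the angle. By the two moment conditions, $\varphi_0$ and $\varphi_1$ vanish for $|Z|>1$, and hence everywhere by uniqueness for ODEs. For $n\ge2$ we use that $V'<0$ solves the equation of the mode $n=1$. The quotient $y:=\varphi_n/V'$ satisfies
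\[
\big(|Z|V'^2y'\big)'=(n^2-1)V'^2y/|Z|\,.
\]
It is $O(|Z|^{n-1})$ at the origin and $O(|Z|^{1-n})$ at infinity, so $y=0$ by the maximum principle. Thus $\varphi=0$.
\end{proof}

\subsection{Existence of the fixed point}

\begin{pro}\label{P.fixed}
Let $\Lambda\ge\Lambda_0$. There is $c_*>0$ such that, for all large $N$ and every $h\in[0,c_*N\lambda\tau_0]$, there exists an axisymmetric field $u\in\mathcal B_{\Lambda g}(e^{3N+2})$ with $H(u)=h$. Its factor is smooth, not identically zero, and compactly supported in $\{1<|x|<e^{3N+2}\}$. Moreover, $|u-\Lambda u_p|\le C_*$ on $S$, with $C_*$ independent of $\Lambda$, $N$ and $h$.
\end{pro}

\begin{proof}
\emph{Step 1: the unknowns.} Let $T_1:=\lambda^{-\delta/2}$ and $T_2:=\xi^{-5}$. Notice that $e^{-T_1/2}$ is smaller than any power of $\lambda$. Let $\mathcal K$ be the closed, bounded and convex set of tuples $(v,(\sigma_i),(t_i),\tau)$ such that $v\in C(\cC)$ is even in $\theta$, $\sigma_i\in\mathcal X$, and
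\[
|v|\le\frac{C_0+1}N\,,\qquad\|\sigma_i\|\le e^{-T_1/2}\,,\qquad T_1\le t_i\le T_2\,,\qquad0\le\tau\le\tau_0\,.
\]
Put $a_i:=e^{-t_i}$. The disks $D_i:=\{|\zeta-s_i|\le2a_i\}$ are disjoint from each other and from $\cC$. We define
\begin{equation}\label{psi}
J_i:=\frac{m_i}{a_i^2}\,\big(F(V)+\sigma_i\big)\Big(\frac{\zeta-s_i}{a_i}\Big)\mathbf 1_{D_i}\,,\qquad
\psi:=\Lambda\psi_p+\cG J[v,\tau]+\sum_i\cG J_i\,.
\end{equation}
The function $\psi$ is even in $\theta$. Let $\psi_i:=\psi-\cG J_i$ be the part of it that is external to the $i$-th ring.

Replacing the $J_i$ by the point masses $m_i\delta_{s_i}$ changes $\psi$ on $\cC$, and $\partial_s\psi_i$ at $s_i$, by $O(\xi^{-2}e^{-T_1/2})=o(1/N)$. So Propositions~\ref{P.sheet} and~\ref{P.twist}, Lemma~\ref{L.discrete} and~\eqref{masses} give, for large $N$,
\begin{equation}\label{key}
|\psi-\Psi|\le\frac{C_0+1}N\quad\text{on }\cC\,,\qquad\partial_s\psi_i(s_i)\le-cw(s_i)\le-c'\lambda^{-\delta}m_i\,.
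\end{equation}
The sources of $\psi_i$ are at distance at least $\xi/2$ from $D_i$, so we also have
\begin{equation}\label{rough}
|\nabla\psi_i|+|\nabla^2\psi_i|\le C\xi^{-2}\quad\text{on }D_i\,.
\end{equation}

\emph{Step 2: expansion in the cores.} Let $\zeta=s_i+a_iZ$ and $\zeta'=s_i+a_iZ'$ belong to $D_i$. By \eqref{Gnear}--\eqref{G0},
\[
G_\Omega(\zeta,\zeta')=\frac{t_i-\log|Z-Z'|}{2\pi}\Big(1+\frac{a_i}2(X-X')+O(a_i^2)\Big)+\text{const}+O(a_i)\,.
\]
We integrate this against $F(V)+\sigma_i$ and add the first order Taylor expansion of $\psi_i/m_i$. Since $t_i\|\sigma_i\|$, $t_ia_i$ and $a_i\xi^{-4}$ are all at most $1$, we obtain
\begin{equation}\label{expansion}
\frac{\psi(s_i+a_iZ)}{m_i}=k_i+V+\cN\sigma_i+a_ib_iX+\Theta_i(Z)\,,\qquad b_i:=\frac{t_i}{4\pi}+\frac{\partial_s\psi_i(s_i)}{m_i}\,,
\end{equation}
with $\Theta_i\in\mathcal X$ and $\|\Theta_i\|\le Ca_i$. Here the constant $k_i$ is fixed by the condition $\Theta_i(0)=0$. The two terms of $b_i$ are the hoop force and the external pull.

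Let $(\widehat\sigma_i,\alpha_i,\beta_i)$ and $\widetilde V_i$ be given by Lemma~\ref{L.core} for $(a_i,\Theta_i)$. Then
\begin{equation}\label{small}
\|\widehat\sigma_i\|+|\alpha_i|+|\beta_i|\le Ca_i\le e^{-T_1/2}\,.
\end{equation}
Define $I$ by~\eqref{Icell} on $\cC_j$, by
\[
I:=-m_ia_i^{-1}e^{-s_i}\,\iota(\widetilde V_i)\quad\text{on }D_i\,,
\]
and by zero elsewhere. Let $\widehat H$ be the right hand side of~\eqref{Haxi} for this pair $(\psi,I)$.

\emph{Step 3: the map.} Denoting by $\Pi_{[a,b]}$ the nearest point projection onto an interval, we send $(v,(\sigma_i),(t_i),\tau)$ to
\[
\Big((\psi-\Psi)|_{\cC}\,,\ (\widehat\sigma_i)\,,\ \big(\Pi_{[T_1,T_2]}(t_i-b_i+\beta_i/a_i)\big)\,,\ \Pi_{[0,\tau_0]}(\tau-\widehat H+h)\Big)\,.
\]
By~\eqref{key} and~\eqref{small}, this maps $\mathcal K$ into itself. For fixed $N$, the sources in~\eqref{psi} are uniformly bounded, are supported in a fixed compact set, and depend continuously on the tuple in every $L^p$ with $p<\infty$. Hence $\psi$ is locally bounded in $C^{1,1/2}$ and depends continuously on the tuple in that norm. In particular $\psi|_\cC$ and $\Theta_i$ stay in compact sets, and the map is continuous and compact. Schauder's theorem provides a fixed point, with which we work from now on.

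\emph{Step 4: the fixed point is a solution.} By~\eqref{small}, $|\beta_i/a_i|\le C$. If $t_i=T_1$, then~\eqref{key} gives $b_i\le T_1-c'\lambda^{-\delta}$, so $b_i-\beta_i/a_i<0$ and the map would increase $t_i$. If $t_i=T_2$, then~\eqref{masses} and~\eqref{rough} give $b_i\ge T_2/(4\pi)-C\xi^{-4}$, and the map would decrease $t_i$. Therefore $T_1<t_i<T_2$ and $\beta_i=a_ib_i$. Comparing~\eqref{coreeq} with~\eqref{expansion}, we find
\[
\widetilde V_i=\frac\psi{m_i}-k_i+\alpha_i\,,\qquad J_i=\frac{m_i}{a_i^2}\,e^{2(s-s_i)}F(\widetilde V_i)\,.
\]
Thus $I$ is a smooth function of $\psi$ on $D_i$, and $J_i=e^{2s}II'$ there. Likewise, $J[v,\tau]=e^{2s}II'$ on $\cC$, because $\psi=\Psi+v$.

The function $I$ vanishes near $\partial D_i$, where $\widetilde V_i=V+o(1)<0$. It also vanishes near $\partial\cC$, where the argument of $q$ is $\Phi_\lambda+o(1)$ and so lies outside $\supp q$. Hence $I$ is locally a smooth function of $\psi$ everywhere, \eqref{GS} holds, and $\psi$ is smooth by elliptic regularity. The poloidal part of $u-\Lambda u_p$ is the Biot--Savart field of a smooth compactly supported current and of its image in the unit ball. So $u$ is smooth on $\overline\Omega$, including on the axis, and is $O(|x|^{-3})$. Since $\psi=\Lambda\psi_p$ on $S$, we conclude that $u\in\mathcal B_{\Lambda g}(e^{3N+2})$. The factor $f=I'(\psi)$ is supported in $\cC\cup\bigcup_iD_i$ and does not vanish at the points $s_i$.

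The sources in~\eqref{psi} lie in $\{s\ge1,\ |\theta|\le1\}$, and their $L^1$ norm on each unit interval in $s$ is bounded independently of $\Lambda$ and $N$. A unit source at $\zeta'$ in that region produces, together with its image, a field of size $O(e^{-2s'})$ on $S$. This proves that $|u-\Lambda u_p|\le C_*$ on $S$.

\emph{Step 5: the helicity.} At the fixed point, $\widehat H=H(u)$. On $D_i$ we have $|\psi|\le CT_2$ and $e^s|I|\le Cm_i/a_i$. So the cores contribute $O(NT_2e^{-T_1})=o(1)$ to~\eqref{Haxi}. On the cells, $\psi\ge\frac14$ and $I\ge0$. If $N\le s\le 2N$, $\dist(s,\mathbb Z)\ge\frac14$ and $|\theta|\le\lambda$, then $\Phi_\lambda=|\theta|/\lambda+o(1)$ by Lemma~\ref{L.clasp}(3). For each such $s$, therefore, $e^sI\ge c\tau$ on an interval of latitudes of length $c\lambda$. Consequently
\[
H(u)\ge2c_*N\lambda\tau-o(1)
\]
for some $c_*>0$.

Since $N\lambda\tau_0\to\infty$, if $\tau=\tau_0$ we would have $H(u)>h$, and the map would decrease $\tau$. If $0<\tau<\tau_0$, the fixed point equation gives $H(u)=h$. If $\tau=0$, it gives $H(u)\ge h\ge0$. But in this case all the sources are nonnegative, so $\psi>0$ on the cores by~\eqref{psip}, while $I\le0$. Hence $H(u)\le0$, and again $H(u)=h$.
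\end{proof}

\section{Generalized Beltrami fields of arbitrary helicity}\label{S.main}

We can now state and prove the main result of the paper.

\begin{theo}\label{T.main}
Let $g\in C^\infty(S)$ be nonzero, axisymmetric and odd in $x_3$, and let $0<\gamma<1/4$ and $\varepsilon_0>0$. There is $R_0$ with the following property. For every $R\ge R_0$ and every real $h$ with $|h|\le(\log R)^\gamma$, there are an axisymmetric field $u\in C^\infty(\overline\Omega,\RR^3)$ and a nonzero function $f\in C^\infty_c(\{1<|x|<R\})$ such that
\[
\left\{\begin{array}{ll}
\curl u=fu\,,\quad\divop u=0\,,&x\in\Omega\,,\\
u\cdot\eta=g\,,&x\in S\,,\\
u=O(|x|^{-3})\,,&|x|\to\infty\,,
\end{array}\right.
\qquad\text{and}\qquad H(u)=h\,.
\]
Furthermore, $\sup_S|u-u_p|<\varepsilon_0$ and $E(u)<E(u_p)+\varepsilon_0$.
\end{theo}

\begin{proof}
Changing $I$ into $-I$ preserves~\eqref{GS}, the energy and the values of our fields on $S$, and reverses the sign of~\eqref{Haxi}. So we can assume that $h\ge0$. By~\eqref{param},
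\[
N\lambda\tau_0=N^{\frac{1-5\delta}{4-4\delta}}\,,
\]
and we choose $\delta$ so small that the exponent exceeds $\gamma$.

If $\widetilde u$ is a field given by Proposition~\ref{P.fixed}, then $u:=\widetilde u/\Lambda$ has normal component $g$ and satisfies $|u-u_p|\le C_*/\Lambda$ on $S$. Applying~\eqref{virial} to $u$ and to $u_p$, we get $E(u)-E(u_p)=O(1/\Lambda)$ uniformly in $N$. We fix $\Lambda\ge\Lambda_0$ so that both quantities are smaller than $\varepsilon_0$.

Given $R$, take $N:=\lfloor(\log R-2)/3\rfloor$. For large $R$ we have $\Lambda^2(\log R)^\gamma\le c_*N\lambda\tau_0$. Hence Proposition~\ref{P.fixed} provides $\widetilde u$ with $H(\widetilde u)=\Lambda^2h$, and $u$ has all the required properties.
\end{proof}

\begin{cor}
The Zhang--Flyer--Low conjecture fails for every flux $g$ as in Theorem~\ref{T.main}, and in particular for the dipolar flux $g=2x_3$. For these fluxes, the inequalities~\eqref{twosided} hold for every $\gamma<1/4$ and all large $R$.
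\end{cor}

\begin{rem}
Theorem~\ref{T.upper} preserves part of the physical picture of~\cite{ZFL06}: an equilibrium with helicity $h$ must carry currents up to a distance of at least $\exp(h^2\|g\|_{L^2}^{-4}-\frac12)$. We have not determined the exact rate of growth of $H_g(R)$ between the exponents $1/4$ and $1/2$. Our fields contain detached flux ropes, as the conjecture allows and as do the examples on which it was based. The construction does not decide whether the helicity is bounded in the smaller class of fields all of whose lines meet $S$.
\end{rem}

\section{Potential theory estimates near the equatorial plane}\label{S.pot}

This section contains the proofs of Propositions~\ref{P.sheet} and~\ref{P.twist}. They rely on the cancellations provided by the zero mass of $\nu$ and by the identity $\int qq'=0$.

\subsection{The field of one clasp}
Let $k(s):=2G(s,0)>0$, so that $2G(s,s')=k(s-s')$ on the real axis. By~\eqref{Gnear}, for $0<|s|\le2$,
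\begin{equation}\label{k}
k'(s)=-\frac1{\pi s}+\widehat k(s)\,,\qquad|\widehat k(s)|\le C(1+|\log|s||)\,,\qquad|\widehat k'(s)|\le\frac C{|s|}\,.
\end{equation}
Convolutions with $k'$ are understood as principal values.

\begin{lem}\label{L.one}
Let $|\theta|\le1$. If $|s|\le\frac12$, then
\begin{align}
2\int G(\zeta,s')\chi\,d\nu_\lambda&=|\theta|-\lambda\Phi(\zeta/\lambda)+O(\lambda^2\ell^2)\,,\label{one1}\\
\int G(\zeta,s')\chi\,\omega_\lambda\,ds'&=O(\lambda\ell^3)\,,\label{one2}\\
|k'*(\chi\nu_\lambda)(s)|&\le\frac{C\lambda^2\ell}{\lambda+|s|}\qquad\text{provided that }s/\lambda\in\supp\mu_*\,,\label{one3}\\
k'*(\chi\omega_\lambda)(s)&\le-\frac\lambda{2(\lambda+|s|)}+C\lambda\ell^3\,.\label{one4}
\end{align}
If $|s|\ge\frac12$, the left hand sides of~\eqref{one1} and~\eqref{one3} are $O(\lambda^2\ell e^{-|s|})$, and those of~\eqref{one2} and~\eqref{one4} are $O(\lambda\ell^2e^{-|s|})$.
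\end{lem}

\begin{proof}
Lemmas~\ref{L.clasp}(1) and~\ref{L.omega} imply that
\begin{equation}\label{moments}
\int\chi\,d\nu_\lambda=O(\lambda^2)\,,\qquad\int|s'|\chi\,d|\nu_\lambda|\le C\lambda^2\ell\,,\qquad\int\chi|\omega_\lambda|\,ds'\le C\lambda\ell^2\,.
\end{equation}
The assertions for $|s|\ge\frac12$ follow from this and~\eqref{Gfar}. In the case of $\nu_\lambda$, one first subtracts from the kernel its value at $s'=0$.

Let $|s|\le\frac12$. Since $\nu$ has zero mass,
\[
-\frac1\pi\int\log|\zeta-s'|\,d\nu_\lambda=|\theta|-\lambda\Phi(\zeta/\lambda)\,,
\]
and inserting $\chi$ changes this integral by $O(\lambda^2)$. By~\eqref{Gnear}, the function $G(\zeta,s')+\frac1{2\pi}\log|\zeta-s'|$ is bounded, and differs from its value at $s'=0$ by at most $C|s'|(1+|\log|s'||)$. Its integral against $\chi\nu_\lambda$ is therefore $O(\lambda^2\ell^2)$, which proves~\eqref{one1}.

As $\omega_\lambda$ is bounded, separating the region $|s-s'|<\lambda$ and using~\eqref{moments} gives
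\[
\int(1+|\log|s-s'||)\,\chi|\omega_\lambda|\,ds'\le C\lambda\ell^3\,.
\]
This yields~\eqref{one2} and bounds $\widehat k*(\chi\omega_\lambda)$. Moreover, $\cH((1-\chi)\omega_\lambda)=O(\lambda\ell)$ and $\cH\omega_\lambda\ge\lambda/(2(\lambda+|s|))$ by Lemma~\ref{L.omega}. Then~\eqref{one4} follows from~\eqref{k}.

In~\eqref{one3}, we have $\cH\nu_\lambda(s)=0$ by Lemma~\ref{L.clasp}(2), and $\cH((1-\chi)\nu_\lambda)=O(\lambda^2)$. It remains to estimate $\widehat k*(\chi\nu_\lambda)(s)$. If $|s|\le10\lambda$, it is $O(\lambda\ell)$, because $|\nu_\lambda|$ has mass $O(\lambda)$, its density is bounded, and every atom other than $s$ is at distance at least $\lambda$ from $s$. If $|s|\ge10\lambda$, we split the integral at $|s'|=|s|/2$. In the outer region the density of $\nu_\lambda$ is $O(\lambda^2/s'^2)$, which gives $O(\lambda^2\ell/|s|)$. In the inner region the mass of $\chi\nu_\lambda$ is $O(\lambda^2/|s|)$ and $|\widehat k(s-s')-\widehat k(s)|\le C|s'|/|s|$. By~\eqref{moments}, this region also gives $O(\lambda^2\ell/|s|)$.
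\end{proof}

\subsection{Proof of Proposition~\ref{P.sheet}}
Let $s\in\supp\mu$. We split $\cD\mu(s)$ into four parts.

The first part collects the image terms $G_\Omega-G$ of $\mu-KA_*\,ds$ and the contribution to $k'*A=k*A'$ of the interval $[s_0,s_0+1]$. By~\eqref{Gfar}--\eqref{Gimage}, it is at most $C_1e^{-s}$, with $C_1$ independent of $K$, $\Lambda$ and $N$.

The second part is $K\cD(A_*\,ds)$. The expansion of $Q$ at infinity shows that $k'(s)\sim-\frac12e^{-s}$ as $s\to+\infty$. Hence
\[
\lim_{s\to+\infty}e^s\,\cD(A_*\,ds)(s)=-\frac12\int(e^{s'}-e^{-2s'})A_*(s')\,ds'<0\,.
\]
We can therefore fix $K$ and $s_1$ so that the sum of the first two parts is nonpositive for $s\ge s_1$. This sum is bounded above on $[s_0,s_1]$. So, by~\eqref{psip}, there is $\Lambda_0$ such that adding $\Lambda\partial_s\psi_p$ makes it nonpositive for all $s\ge s_0$ whenever $\Lambda\ge\Lambda_0$.

The third part is the rest of $k*A'$. The kernel $k$ is positive, $A'\le0$ on $[s_0+1,\infty)$, and on that half-line $A$ drops by at least $1/(6N)$ within distance $2$ of $s$. Hence this part is at most $-c/N$.

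The last part comes from the sum in~\eqref{mu}, with the kernel $G$. By Lemma~\ref{L.one}, if $d(s)\le\frac12$ it is at most
\[
-\frac{\varepsilon\lambda}{4(\lambda+d(s))}+\frac{C\lambda^2\ell}{\lambda+d(s)}+C\varepsilon\lambda\ell^3\,,
\]
and otherwise it is $O(\varepsilon\lambda\ell^2)$. In the latter case $w(s)\le2/N$. Since $\lambda\ell=o(\varepsilon)$ and $\varepsilon\lambda\ell^3=o(1/N)$, adding the four parts proves~\eqref{pull}.

Now let $\zeta\in\cC_j$. As $s\ge N$, the term $\Lambda\psi_p$, the potential of $KA_*$ and all the image terms are $O(e^{-N})$. For every real $s'$ we have $|A(s')-A_j|\le C(1+|s-s'|)/N$. Thus~\eqref{monopole} gives
\[
2\int G(\zeta,s')A(s')\,ds'=A_j(1-|\sin\theta|)+O(1/N)=A_j(1-|\theta|)+O(1/N)\,,
\]
where we have used that $|\theta|\le C\lambda$. By Lemma~\ref{L.one}, the sum in~\eqref{mu} contributes $A_{j'}(|\theta|-\lambda\Phi_\lambda)+o(1/N)$, where $j'\in\{j,j+1\}$ is the integer closest to $s$. Since $|A_{j'}-A_j|\le1/N$, this proves~\eqref{model}. \qed

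\subsection{Proof of Proposition~\ref{P.twist}}
The image terms are $O(e^{-N})$ by~\eqref{Gimage}, so we work with $G$ instead of $G_\Omega$. We will use that, for $|\theta|\le1$,
\begin{equation}\label{strip}
\iint_{|\theta'|\le C\lambda}\big(|G|+|\nabla G|\big)\,ds'd\theta'\le C'\lambda\ell\,,
\end{equation}
which follows from~\eqref{Gfar} and~\eqref{Gnear}.

By~\eqref{J}, $|J[v,\tau]-J[0,\tau]|\le C\tau^2/(\lambda^2N)$. In view of~\eqref{strip}, the potential of this difference and its gradient are $O(\lambda^\delta\ell/N)=o(1/N)$. So we can assume that $v=0$. Since $(qq')(\Phi_\lambda)$ vanishes off the cells, formula~\eqref{J} then holds on the whole rectangle $\{j\le s\le j+1,\ |\theta|\le1\}$. We write $J[0,\tau]=J'+J''$, where $J'$ is obtained by replacing $\Phi_\lambda$ by $|\theta|/\lambda$ in this formula.

By Lemma~\ref{L.clasp}(3), $J''$ is supported in $\{|\theta|\le C\lambda\}$ and
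\[
|J''|\le\frac{C\tau^2}{\lambda}\Big(1+\frac{d(s)}\lambda\Big)^{-2}.
\]
Its $L^1$ norm on each unit interval in $s$ is $O(\tau^2\lambda)$, so its potential is $O(\tau^2\lambda\ell)$. For the gradient we rescale by $\lambda$ and use the elementary bound
\[
\iint_{|y'|\le C}\frac{dx'dy'}{(1+|x'|)^2\,|x-x'-iy'|}\le\frac{C'}{1+|x|}\,,\qquad x\in\RR\,.
\]
Together with~\eqref{Gfar}, it shows that on the real axis the gradient of the potential of $J''$ is $O(\tau^2\lambda/(\lambda+d(s)))$.

The remaining term is a derivative: $J'=\partial_\theta M$, where for $j<s<j+1$
\[
M:=-\frac{\tau^2e^{2(s-j)}}{2A_j}\,\operatorname{sign}(\theta)\,q\big(|\theta|/\lambda\big)^2\,.
\]
This function is $O(\tau^2)$ and is supported in $\{c\lambda\le|\theta|\le\lambda\}$. Hence the potential of $J'$ equals $-\iint M\,\partial_{\theta'}G$, which is $O(\tau^2\lambda\ell)$ by~\eqref{strip}. To differentiate it at a point of the real axis, we use that $\partial_sG=-\partial_{s'}G$ and integrate by parts in $s'$ on each interval $[j,j+1]$. The interior terms add up to twice the potential. The boundary terms at $s'=j$ are bounded by
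\[
C\tau^2\int_{c\lambda\le|\theta'|\le\lambda}|\nabla G(s,j+i\theta')|\,d\theta'\,,
\]
and their sum over $j$ is $O(\tau^2\lambda/(\lambda+d(s)))$.

Altogether, the potential of $J[0,\tau]$ is $O(\tau^2\lambda\ell)$, and its derivative along the real axis is
\[
O\Big(\tau^2\lambda\ell+\frac{\tau^2\lambda}{\lambda+d(s)}\Big)\,.
\]
Since $\tau^2\lambda\ell=o(1/N)$ and $\tau^2=o(\varepsilon)$, the proposition follows. \qed

\appendix
\section{The relative helicity in the exterior of a ball}\label{A.hel}

For completeness, we derive the expression of the helicity in terms of the poloidal--toroidal decomposition. It goes back to Berger~\cite{Be}, and its axisymmetric case~\eqref{Haxi} is Eq.~(16) in~\cite{ZFL06}.

\begin{pro}\label{P.hel}
Let $u\in\mathcal B_g(R)$. Let $\mathbf a$ be the unique field that is tangent to the spheres $|x|=r$, divergence-free on each of them, and such that $x\cdot\curl\mathbf a=x\cdot u$. Then
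\[
H(u)=2\int_{1<|x|<R}\mathbf a\cdot u_t\,dx\,,\qquad\int_{|x|=r}|\mathbf a|^2\,dS\le\frac{r^2}2\int_{|x|=r}u_r^2\,dS\,.
\]
If $u=\nabla\psi\times\nabla\phi+I\nabla\phi$ is axisymmetric and $\psi$ vanishes on the axis, then $\mathbf a=\psi\nabla\phi$ and~\eqref{Haxi} holds.
\end{pro}

\begin{proof}
The flux of $u$ through each sphere is zero, so we can solve $-\Delta_{S^2}P=ru_r$ with $P$ of zero mean. Then $\mathbf a=\curl(Px)$ and $|\mathbf a|=|\nabla_{S^2}P|$. The inequality follows because the first nonzero eigenvalue of $-\Delta_{S^2}$ is $2$.

The field $u-\curl\mathbf a$ is tangent to the spheres and divergence-free, so it equals $\curl(Tx)$ for a function $T$ of zero mean on each sphere. The tangential part of $\curl\mathbf a$ is a surface gradient, and therefore $-\Delta_{S^2}T=x\cdot\curl u$. In particular, $T=0$ for $|x|>R$. In the same way, $u_p=\curl\mathbf a_p$, where $\mathbf a_p$ is the field associated with $u_p$.

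The integral in~\eqref{EH} does not depend on the gauge, so we take $\mathbf A=\mathbf a+Tx$ and $\mathbf A_p=\mathbf a_p$. On each sphere, $\mathbf a+\mathbf a_p$ is $L^2$-orthogonal to gradients, and hence to $\curl(\mathbf a-\mathbf a_p)$. Integrating by parts on each sphere, we get
\begin{align*}
H(u)&=\int_\Omega\big[(\mathbf a+\mathbf a_p)\cdot\curl(Tx)+Tx\cdot\curl(\mathbf a-\mathbf a_p)\big]\,dx\\
&=2\int_{1<|x|<R}\mathbf a\cdot\curl(Tx)\,dx=2\int_{1<|x|<R}\mathbf a\cdot u\,dx\,.
\end{align*}
In the axisymmetric case, $\psi\nabla\phi$ has the three properties that characterize $\mathbf a$. Then $\mathbf a\cdot u=\psi I/(r\cos\theta)^2$ and $dx=e^{3s}\cos\theta\,ds\,d\theta\,d\phi$, which gives~\eqref{Haxi}.
\end{proof}

\end{document}
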